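\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Comment on the Electromagnetic Barrier to Quantum Phase Slips: Its Exact
Cutoff, and the Absence of Superconductivity in Unscreened Disordered Wires}

\medskip

In a Comment \cite{duan} on the theory of Zaikin, Golubev, van Otterlo, and
Zim\'anyi (ZGVZ) \cite{ZGVZ}, Duan estimated the electromagnetic (EM) barrier
against a quantum phase slip (QPS). For an ultrathin wire of cross section
$\sigma$ and penetration depth $\lambda_L$ he found
\begin{equation}
\frac{S_{EM}}{\hbar}\cong\frac{\pi}{2}\sqrt{2\ln(q_{upper}/q_{lower})}\,
\frac{\sqrt\sigma}{\lambda_L}\frac{\hbar c}{e^2},
\label{duan}
\end{equation}
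with the cutoffs left open. He also argued that the EM field invalidates the
Kosterlitz--Thouless flow, according to which thick wires superconduct at
$T=0$. ZGVZ replied that this concerns only very long wires without stray
capacitance \cite{reply}. For such unscreened wires, perturbative
renormalization has since supported the disappearance of the transition
\cite{dev}. I know of no treatment that controls all orders in the QPS
amplitude.

Here I show that, i), the lower cutoff is set by the dressed QPS amplitude
itself, which determines the barrier; ii), for a weak QPS center this
prescription is asymptotically exact, prefactor included; iii), an unscreened
wire with random offset charges has no superconducting phase, however thick the
wire and however weak the disorder; iv), this follows from a renormalization
scheme in which every error is bounded. Point v) gives the limits of these
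results.

\medskip

i), I use the standard dual description of a wire with phase slips
\cite{review,bard}. Take a ring of $L$ sites with unit spacing, set $\hbar=1$,
and let $e\theta_x/\pi$ be the charge that has passed the site $x$. Then
\begin{equation}
H=-\tfrac12\nabla\cdot M^{-1}\nabla+\tfrac12\theta\cdot K\theta
-\sum_x y_x\cos(\theta_x-\alpha_x),\qquad \nabla=\partial/\partial\theta .
\label{H}
\end{equation}
The bare amplitude $y_x\ge0$ contains the core action, and $\alpha_x$ is the
phase produced by offset charges. A flux through the ring imposes
$\psi(\theta+2\pi\one)=e^{i\Phi}\psi(\theta)$, where $\one=(1,\dots,1)$. The
ground energy is $E(\Phi)$. Unless stated otherwise $\Phi=0$, $E=E(0)$, and
$h=H-E$.

The matrices $M$ and $K$ are translation invariant, with Fourier symbols $M(q)$
and $K(q)=4\sin^2(q/2)\,v(q)$. Here $M=e^2\mathcal L/\pi^2$ and
$v=e^2/\pi^2\mathcal C$, with $\mathcal L$ and $\mathcal C$ the inductance and
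capacitance per length. I assume that $M$ and $v$ are even, $2\pi$-periodic and
real analytic away from $q=0$, and that in a suitable energy unit
\begin{equation}
v_1\ln\frac{2\pi}{|q|}\le v(q)\le v_2\ln\frac{2\pi}{|q|},\qquad
1\le M(q)\le M_1\ln\frac{2\pi}{|q|}\qquad(0<|q|\le\pi).
\label{ass}
\end{equation}
The zero mode has $1\le M(0)\le M_1\ln L$. The positive constants are
arbitrary, so the thickness is unrestricted, and the magnetic inductance may be
kept or dropped.

With the plasmon frequency $\omega=\sqrt{K/M}$, define
\begin{equation}
S(\Omega)=\frac1{4\pi}\int_{0<q<\pi,\ \omega(q)>\Omega}
\frac{dq}{\sqrt{M(q)K(q)}},
\qquad\qquad \Delta=y\,e^{-S(\Delta)} .
\label{S}
\end{equation}
Let $H'$ be $H$ with one amplitude $y_x$ set to zero, let $E'$ be its ground
energy, and put $h'=H'-E'$. Thus $E'-E$ is the energy gained by allowing phase
slips at $x$.

\smallskip
{\bf Theorem 1.} {\it For every $\eta>0$ and every sufficiently small $y>0$
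there are $\rho>0$ and $L_0$ with the following property. If $L\ge L_0$ and
\begin{equation}
|y_x-y|\le\rho,\qquad \sum_{z\ne x}y_z\,|z-x|^{-2}\le\rho,
\label{iso}
\end{equation}
then $|E'-E-\Delta|\le\eta\Delta$ for all phases $\alpha_z$, where $\Delta$ is
any positive solution of Eq.~(\ref{S}).}
\smallskip

So the lower cutoff is given by $\omega(q_{lower})=\Delta$. A thin wire of
radius $r_0$ has $\mathcal C^{-1}=2\ln(1/qr_0)$ and
$c^2\mathcal L=4\pi\lambda_L^2/\sigma+2\ln(1/qr_0)$ at small $q$. Up to a
short-distance constant that belongs with the core action,
\begin{equation}
S(\Delta)=\frac\pi4\,\frac{\hbar c}{e^2}\,
\operatorname{arcsinh}
\sqrt{\frac{\sigma}{2\pi\lambda_L^2}\ln\frac1{q_{lower}r_0}} .
\label{asinh}
\end{equation}
For small argument, the exponent $2S$ of the probability has the form of
Eq.~(\ref{duan}), with a coefficient smaller by $2\sqrt\pi$. The integrand of
Eq.~(\ref{S}) is the wire admittance used by ZGVZ \cite{ZGVZ,reply}, and
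self-consistent cutoffs are a familiar variational approximation \cite{FZ}. The
new statement is that the approximation becomes exact.

\medskip

ii), From now on $C$ and $c$ are positive constants that depend only on the
wire, and on any subscript shown. Inequalities involving $h$ or $h'$ are meant
as quadratic forms. I write $\ev_x$ for the unit vector at $x$,
$d(X)=\operatorname{dist}(X,2\pi\mathbb Z)$, and
\[
\Gamma(g)=\nabla g\cdot M^{-1}\nabla g\le|\nabla g|^2 .
\]
For the form $\cE(\psi)=\langle\psi,h\psi\rangle$ and a real, bounded, periodic
Lipschitz function $g$, the localization formula \cite{IMS} reads
\begin{equation}
\cE(g\psi)=\operatorname{Re}\langle g^2\psi,h\psi\rangle
+\tfrac12\langle\psi,\Gamma(g)\psi\rangle .
\label{ims}
\end{equation}
It holds equally for $h'$.

{\it The plasmon integrals.} Since $\omega\ge c|q|$, on the set
$\omega\le2\Omega$ with $\Omega$ small we have $v\ge c\ln(1/\Omega)$. There
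$1/M=\omega^2/K\le\min\{1,C\Omega^2/[q^2\ln(1/\Omega)]\}$. Using also
$\sqrt{MK}=M\omega$, we get
\begin{equation}
\int_{\omega\le2\Omega}\frac{dq}{M}\le\frac{C\Omega}{\sqrt{\ln(1/\Omega)}},
\qquad S(\Omega)-S(2\Omega)\le\frac{C}{\sqrt{\ln(1/\Omega)}} .
\label{slow}
\end{equation}
Hence $S(\Omega)\le C\sqrt{\ln(1/\Omega)}$. As $S$ is continuous,
Eq.~(\ref{S}) has a solution $0<\Delta\le y$.

{\it A trial state.} Let $X=w\cdot\theta-\alpha_x$, where
$w\cdot\one=w\cdot u=1$ for some vector $u$, and let $0<\zeta<1$. There is a
mixed state supported on $d(X)\le\zeta$ with
\begin{equation}
\langle h'\rangle\le C\zeta^{-2}\Gamma(X)+\tfrac{\pi^2}2\,u\cdot Ku
+2\pi\sum_{z\ne x}y_z|u_z| .
\label{trial}
\end{equation}
To construct it, take a $2\pi$-periodic $g$ supported on $d\le\zeta$, with
$\int_0^{2\pi}g^2=1$ and $\int_0^{2\pi}g'^2\le C\zeta^{-2}$. Split the ground
state $\psi'$ of $H'$ into the mixture of $g(X-b)\psi'$, $0\le b<2\pi$. By
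Eq.~(\ref{ims}) this costs the first term. Translate each piece by $-bu$ with
probability $1-b/2\pi$, and by $(2\pi-b)u$ otherwise. The displacement has mean
zero, so the linear change of the Coulomb energy cancels. This leaves the other
two terms.

{\it Proof of Theorem 1.} Put $x=0$ and $\Omega=\Lambda\Delta$, with $\Lambda$
large and fixed. Below, $o(1)$ is a quantity made small by taking first $y$
small, and then $\rho$ small and $L$ large.

Let $f$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Let the vector $w_j$ have Fourier transform
$\hat w_j=f(\omega/2^j\Omega)$, so that $w_j\cdot\one=1$ and $w_j=\ev_0$ for
large $j$. Define
\[
B=\sqrt{MK},\qquad u_j=(2B)^{-1}(w_{j+1}-w_j),\qquad
S_j=\frac1L\sum_{q\ne0}\frac{1-\hat w_j^2}{4B(q)} .
\]
As $L\to\infty$, $S_j$ tends to a value between $S(2^{j+1}\Omega)$ and
$S(2^j\Omega)$. So Eq.~(\ref{slow}) gives
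\begin{equation}
ye^{-S_0}=\Delta(1+o(1)),\qquad e^{-S_{j+1}}\le C\,2^{j/4}e^{-S_0}.
\label{Sj}
\end{equation}

The annihilation operator $A(u)=u\cdot\nabla+Bu\cdot\theta$ obeys
\[
[A(u),h']=A(\omega u)+\sum_{z\ne0}u_zy_z\sin(\theta_z-\alpha_z).
\]
Let $P_j$ be the finite-rank projection onto $h'\le2^{j-1}\Omega$. As in the
pull-through formula \cite{fro}, differentiate
$e^{-\tau h'}A(e^{-\tau\omega}u_j)e^{\tau h'}P_j$ in $\tau$. This operator
vanishes as $\tau\to\infty$, because $\omega\ge2^j\Omega$ on the support of
$\hat u_j$. Therefore
\begin{equation}
\|A(u_j)P_j\|\le\int_0^\infty d\tau\,e^{2^{j-1}\Omega\tau}
\sum_{z\ne0}y_z\,|(e^{-\tau\omega}u_j)_z|\le C_\Omega\,\rho .
\label{pull}
\end{equation}
The last step uses
$|(e^{-\tau\omega}u_j)_z|\le C_\Omega(1+\tau^2)e^{-2^j\Omega\tau}|z|^{-2}$,
which follows from two summations by parts in $q$.

For normalized $\psi=P_j\psi$, put $w(\tau)=w_j+2\tau Bu_j$ and
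$G(\tau)=\langle\psi,e^{iw(\tau)\cdot\theta}\psi\rangle$. The identity
\[
2(Bu\cdot\theta)|\psi|^2=2\operatorname{Re}[\bar\psi A(u)\psi]
-u\cdot\nabla|\psi|^2
\]
and an integration by parts give
$|G'+(u_j\cdot w(\tau))\,G|\le2\|A(u_j)P_j\|$. Also $u_j\cdot w(\tau)\ge0$, and
its integral over $0\le\tau\le1$ is $S_j-S_{j+1}$. Hence the operator
\[
O_j=e^{iw_{j+1}\cdot\theta}-e^{S_{j+1}-S_j}e^{iw_j\cdot\theta}
\]
has $|\langle O_j\rangle|\le C_\Omega\rho$ in such states. Since $\|O_j\|\le2$,
every normalized state obeys
\[
|\langle O_j\rangle|\le C_\Omega\rho+4\|(1-P_j)\psi\|
\le C_\Omega\rho+4\sqrt{2\langle h'\rangle/2^j\Omega}.
\]

Now $e^{i\theta_0}-e^{-S_0}e^{iw_0\cdot\theta}=\sum_je^{-S_{j+1}}O_j$, a finite
sum. Put $X=w_0\cdot\theta-\alpha_0$. By Eq.~(\ref{Sj}),
\[
|\langle y_0\cos(\theta_0-\alpha_0)-\Delta\cos X\rangle|
\le C\Delta\sqrt{\langle h'\rangle/\Omega}+o(1)\Delta
\le\langle h'\rangle+C\Delta/\Lambda .
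\]
Equivalently,
\begin{equation}
-\Delta\cos X-C\Delta/\Lambda\ \le\ H-E'\ \le\
2h'-\Delta\cos X+C\Delta/\Lambda .
\label{sand}
\end{equation}
The left inequality gives $E'-E\le\Delta(1+C/\Lambda)$.

In the right inequality use the state (\ref{trial}), with
$u_z\propto(1-|z|/R)_+$. By Eq.~(\ref{slow}),
$\Gamma(X)\le C_\Lambda\Delta/\sqrt{\ln(1/\Delta)}$. The normalizing factor of
$u$ tends to $1$ as $R\to\infty$, because $|(w_0)_z|\le C_\Omega|z|^{-2}$, and
$u\cdot Ku\le C\ln R/R$. Choosing $R$ before $\rho$ and $L$ makes
$\langle h'\rangle=o(1)\Delta$. Thus
$E'-E\ge\Delta(1-\zeta^2/2-C/\Lambda-o(1))$. Take $\zeta$ small and $\Lambda$
large. $\square$

The left inequality in (\ref{sand}) now also gives a bound needed below,
\begin{equation}
1-\cos X\le2\eta+h/\Delta .
\label{pin}
\end{equation}

\medskip

iii), Without phase slips, $E(\Phi)-E(0)=\Phi^2/8\pi^2LM(0)$ for
$|\Phi|\le\pi$. This is at least $c\Phi^2/(L\ln L)$, and it is the signature of
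a superconducting ring. Random phase slips remove it.

\smallskip
{\bf Theorem 2.} {\it Assume (\ref{ass}). Let the phases $\alpha_x$ be
independent and uniform. Let the amplitudes $y_x$ be independent of them and of
each other, with a common law whose support is unbounded or contains
arbitrarily small positive numbers. Then for every $\kappa<1/2$, with
probability tending to one as $L\to\infty$,}
\begin{equation}
0\le E(\Phi)-E(0)\le\Phi^2\exp(-L^\kappa)\qquad\text{\it for all }\Phi .
\label{main}
\end{equation}

This covers complex Gaussian $y_xe^{i\alpha_x}$ of any positive variance, and
amplitudes uniform on $[0,y]$ for any $y>0$.

For a screened wire, weak disorder is believed to be irrelevant above a
critical admittance \cite{GS,bard}. Pinning in the unscreened case was
predicted by Maurey and Giamarchi \cite{MG} for the one-dimensional Wigner
crystal, from a pinning-length analysis. The closest proof I know is that of
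Seiringer and Warzel \cite{SW}, who exclude superfluidity in the disordered
Tonks--Girardeau gas by mapping it to free fermions. No such mapping is
available here. The random phases also make the QPS fugacities complex, so the
correlation inequalities for Coulomb gases do not apply.

The proof builds on several known ideas. They are the growth of a weak link
under renormalization \cite{KF,FGS}, the importance of rare weak links
\cite{PPS}, the statistical tilt symmetry \cite{STS}, the use of convexity to
bound the response of a disordered system \cite{AW}, and Leggett's variational
bound on the stiffness \cite{leg}.

\medskip

iv), Call a Lipschitz function $F(\theta)$ a {\it counter} if
$F(\theta+2\pi\one)=F(\theta)+2\pi$. Let $\psi_0>0$ be the ground state at
$\Phi=0$. The diamagnetic inequality and the trial function
$e^{i\Phi F/2\pi}\psi_0$ give
\begin{equation}
0\le E(\Phi)-E(0)\le\frac{\Phi^2}{8\pi^2}\langle\psi_0,\Gamma(F)\psi_0\rangle .
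\label{leg}
\end{equation}
So we need a counter that is flat on almost all of the ground state. It will be
built by repeated averaging and rounding.

The rounding function $\cR(X)$ is the nearest multiple of $2\pi$ when
$d(X)\le\pi/2$, and is interpolated linearly elsewhere. Thus $|\cR'|\le2$ and
$|\cR(X)-X|\le\min\{d(X),\pi/2\}$.

The amplitudes are held fixed until stated otherwise, and probabilities refer
to the phases. For $w\cdot\one=0$ put $\chi(w)=w\cdot K^{-1}w$. The Coulomb
logarithm enters through
\begin{equation}
\chi(\ev_x-\ev_z)\le C\ell/\ln\ell\qquad(|x-z|\le\ell,\ \ell\ge2).
\label{chi}
\end{equation}
Indeed, for $v\equiv1$ the left side is at most $\ell$. The modes with
$|q|\le\ell^{-1/2}$ have $v\ge c\ln\ell$, and the others contribute at most
$C\sqrt\ell$.

\smallskip
{\bf Lemma 1.} {\it Let $w\cdot\one=0$ and $s>0$. Except with probability at
most $40s\chi(w)$, there is a number $b$ such that
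$\pm(w\cdot\theta-b)\le\frac1{40}+h/2s$.}

{\it Proof.} Let $E_\pm$ be the ground energy of $H\mp2s\,w\cdot\theta$.
Translating $\theta$ by $\pm2sK^{-1}w$ replaces the source by the constant
$-2s^2\chi(w)$. It also shifts the phases, but their law is unchanged. So
$D=2E-E_+-E_-$, which is nonnegative by concavity, has mean $4s^2\chi(w)$. With
$b=(E_--E_+)/4s$, the inequalities $H\mp2s\,w\cdot\theta\ge E_\pm$ read
$\pm(w\cdot\theta-b)\le D/4s+h/2s$. Apply Markov's inequality to $D$. $\square$

\smallskip
The next lemma is an estimate of Agmon type. It turns a bound on the mean in
every state into a bound on the tail. For $U\ge s$ write
$\varphi_{s,U}(h)=\min\{h^2/s,\,h,\,U\}$.

\smallskip
{\bf Lemma 2.} {\it Let $\delta\in\{\frac18,\frac12\}$ and let $\epsilon$ be
small. Suppose that a periodic Lipschitz function $Y$ and a periodic function
$G\ge\Gamma(Y)$ satisfy $Y\le\delta+h/s$, $G\le\epsilon(s+h)$ and
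$\sup G\le\epsilon U$. If $T$ is the indicator of $Y\ge3\delta$, then}
\[
YT\le C\big(e^{-c/\sqrt\epsilon}+h/s\big),\qquad
GT\le C\epsilon\big[e^{-c/\sqrt\epsilon}s+\varphi_{s,U}(h)\big].
\]

{\it Proof.} Let $N=\lfloor c/\sqrt\epsilon\rfloor$ and divide
$[2\delta,3\delta]$ into $N$ equal intervals. Let $\beta_k$ rise linearly from
$0$ to $\pi/2$ on the $k$th interval and be constant on either side. Put
$g_k=\sin\beta_k(Y)$. For normalized $\psi$ in the domain of $h$, put
$\cE_k=\cE(g_k\psi)$ and $\cE_0=s+\cE(\psi)$. Since $Y\ge2\delta$ on the
support of $g_k$,
\begin{equation}
\delta s\|g_k\psi\|^2\le s\langle g_k\psi,(Y-\delta)g_k\psi\rangle\le\cE_k,
\qquad \langle g_k\psi,Gg_k\psi\rangle\le9\epsilon\cE_k .
\label{gk}
\end{equation}
We have $|\beta_k'|\le4\pi N$, and $g_{k-1}=1$ wherever $\beta_k'\ne0$. For
small $c$ this gives
$\frac12\langle\psi,\beta_k'(Y)^2G\psi\rangle\le\cE_{k-1}/4$. For $k=1$ the
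same bound follows directly from $G\le\epsilon(s+h)$.

Adding Eq.~(\ref{ims}) for $\sin\beta_k$ and $\cos\beta_k$, and using $h\ge0$,
we get $\cE_k\le\cE(\psi)+\cE_{k-1}/4$. Equation (\ref{ims}) for $g_k$ alone
gives $\cE_k\le\|g_k\psi\|\|h\psi\|+\cE_{k-1}/4$. By (\ref{gk}) this implies
$\cE_k\le\|h\psi\|^2/\delta s+\cE_{k-1}/2$. Iterate the two recursions and use
$\cE(\psi)\le s+\|h\psi\|^2/s$. The result is
\[
\cE_N\le C\big[2^{-N}s+\min\{\cE(\psi),\|h\psi\|^2/s\}\big].
\]
By (\ref{gk}), $\langle YT\rangle\le3\cE_N/2s$ and
$\langle GT\rangle\le9\epsilon\cE_N$. The first bound is the first claim. For
the second claim, split $\psi$ into its spectral parts $h\le s$, $s<h\le U$ and
$h>U$, at the cost of a factor $3$. Use $GT\le\epsilon U$ on the last part.
$\square$

\smallskip
{\bf Lemma 3.} {\it Let $\epsilon\le p$, with $p$ small, and let $U\ge s$.
Suppose that two counters $F$ and $X$ satisfy
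\begin{gather}
d(F)\le p+h/s,\qquad \Gamma(F)\le p(s+h),
\label{hypF}\\
\pm(X-F)\le\tfrac18+h/s,\qquad|\nabla X|^2\le\epsilon(s+h),\qquad
\sup|\nabla X|^2\le\epsilon U .
\label{hypX}
\end{gather}
Then the counter $F'=\cR(X)$ satisfies $\sup|\nabla F'|^2\le4\epsilon U$ and}
\begin{equation}
|F'-F|\le C(p+h/s),\quad d(F')\le C(\epsilon+h/s),\quad
|\nabla F'|^2\le C\epsilon\big[e^{-c/\sqrt\epsilon}s+\varphi_{s,U}(h)\big].
\label{out}
\end{equation}

{\it Proof.} The function $Y=X-F$ is periodic, and $\Gamma(Y)\le4p(s+h)$. Let
$Z=|Y|$ where $|Y|\ge\frac38$, and $Z=0$ elsewhere. Lemma 2 for $\pm Y$ gives
$Z\le C(p+h/s)$.

Where $Z=0$ and $d(F)\le1$ we have $|F'-F|=d(F)$. Elsewhere
$|F'-F|\le|Y|+\pi/2\le C(Z+d(F))$. This proves the first bound.

Next, $d(X)\le\frac38+Z+d(F)\le\frac12+Ch/s$. Apply Lemma 2 to $d(X)$, with
$\delta=\frac12$, $G=|\nabla X|^2$, and $s,\epsilon$ replaced by
$s/C,C\epsilon$. Both $d(F')$ and $\nabla F'$ vanish where $d(X)<\frac32$, so
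the other two bounds follow. $\square$

\smallskip
{\it The starting point.} For large $m$ define scales by
\[
t_0=m,\qquad t_{r+1}=t_r+J_r,\qquad J_r=t_r^{\min\{1,(r+1)/5\}}.
\]
Given a linear counter $X_x=w\cdot\theta-\alpha_x$, say that a counter $F$ has
property $(P_r)$ if, with $t=t_r$ and $p=t^{-1/3}$,
\begin{equation}
|F-X_x|\le\delta_r+2^th,\qquad d(F)\le p+2^th,\qquad
\Gamma(F)\le p\,(2^{-t_{r+1}}+h).
\label{P}
\end{equation}
Here $\delta_0=\frac1{40}$ and $\delta_{r+1}=\delta_r+Ct_r^{-1/3}$, with $C$
from (\ref{out}). Thus all $\delta_r\le\frac1{20}$ for large $m$.

Call the site $x$ a {\it seed} if $w$ can be chosen, independently of the
phases, so that $\chi(w-\ev_x)\le2^m$ and $\cR(X_x)$ has $(P_0)$ for all
phases. There are two kinds of seed. For both, note that if
$d(X_x)\le\frac1{40}+h/s$ and $\Gamma(X_x)\le\epsilon s$, then Lemma 2 shows
that $F=\cR(X_x)$ obeys
\begin{equation}
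|F-X_x|\le\tfrac1{40}+h/s,\quad d(F)\le C(e^{-c/\sqrt\epsilon}+h/s),\quad
\Gamma(F)\le C\epsilon(e^{-c/\sqrt\epsilon}s+h).
\label{seed}
\end{equation}
Note also that $d(X)\le\frac1{80}+C(1-\cos X)$.

First let $y_x$ be large. The trial state (\ref{trial}) with $w=u=\ev_x$ and
$\zeta=y_x^{-1/4}$ gives $E\le E'-y_x+C\sqrt{y_x}$. Since $h'\ge0$, it follows
that $y_x(1-\cos X_x)\le h+C\sqrt{y_x}$. So (\ref{seed}) holds with $s=cy_x$
and $\epsilon=1/s$. For any $m$, the site is a seed once $y_x$ is large enough.

Second, let $x$ satisfy (\ref{iso}) with $y$ small. Take $w=w_0$ from point
ii), centered at $x$, with $\eta$ a fixed small number. By (\ref{pin}),
Eq.~(\ref{seed}) holds with $s=c\Delta$ and $\epsilon=C/\sqrt{\ln(1/\Delta)}$.
Also $\chi(w_0-\ev_x)\le C/\Omega$, because $K\ge\max\{\Omega^2,cq^2\}$
wherever $\hat w_0\ne1$. Choose $2^m=C/\Delta$ with $C$ large. Then
$\epsilon\le Cm^{-1/2}$, and $e^{-cm^{1/4}}\ll2^{-m^{1/5}}$. So $x$ is a seed,
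and $m\to\infty$ as $y\to0$.

\smallskip
{\bf Lemma 4.} {\it Let $x$ be a seed, with $m$ large. Except with probability
at most $Cm^{-0.1}$, for every $r\ge1$ with $2^{t_r}\le L$ there is a counter
with property $(P_r)$ that depends only on the sites $x<z<x+2^{t_r}$. For
$r\ge5$ it also obeys}
\begin{equation}
|\nabla F|^2\le t_r^{-1/3}\big[\exp(-c\,t_r^{5/4})+h\big].
\label{fast}
\end{equation}

{\it Proof.} Lemma 1 may fail at individual scales, where two charge states are
nearly degenerate. We therefore average over many scales in each step.

Let $F$ have $(P_r)$, and write $t=t_r$, $J=J_r$, $n=\lfloor J^{0.4}\rfloor$.
Take $n^2$ consecutive integers $j$ starting at $\lceil t+J/2\rceil$, and put
$s_j=t^{0.9}2^{-j}$. Every $s$ used below is within a constant factor of some
$s_j$, so it lies between $2^{-t-3J/4}$ and $2^{-t-J/4}$. Hence $F$ satisfies
(\ref{hypF}) for each such $s$. This same $F$ is used in all applications of
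Lemma 3.

Let $\bar\theta_j$ be the mean of $\theta_z$ over $x+2^j\le z<x+2^{j+1}$. By
(\ref{chi}) and the convexity of $\chi$, the linear part of $\bar\theta_j-X_x$
has $\chi\le C2^j/t$. Call $j$ good if the conclusion of Lemma 1 holds for it
with $s=s_j$. This fails with probability at most $Ct^{-0.1}$. For good $j$ and
a suitable constant $b_j$, the counter $X=\bar\theta_j-b_j$ satisfies
(\ref{hypX}) with
\[
(\epsilon,s,U)=(\epsilon_1,s_j,s_j),\qquad \epsilon_1=t^{-0.9}.
\]
Lemma 3 thus produces one counter for each good $j$.

Such counters can be merged. Suppose we have between $n/2$ and $n$ outputs
$F_i$ of Lemma 3, with parameters $(\epsilon,s_i,U_i)$, that depend on disjoint
sets of sites. Suppose also that $s_{i+1}\le s_i/2$, $U_{i+1}\le U_i/2$ and
$U_{i+2}\le s_i$. Then
\[
\sum_i\varphi_{s_i,U_i}(h)\le6h .
\]
Indeed, the terms with $s_i\ge h$ sum to at most $2h$, so do those with
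$U_i\le h$, and at most two terms remain. The gradients of the $F_i$ are
orthogonal. By (\ref{out}), their mean $X$ therefore obeys
\begin{gather*}
|X-F|\le C(p+h/s_{\min}),\qquad
\sup|\nabla X|^2\le C\epsilon n^{-2}U_{\max},\\
|\nabla X|^2\le C\epsilon n^{-2}\big(e^{-c/\sqrt\epsilon}s_{\max}+h\big).
\end{gather*}
If $s_{\max}/s_{\min}\le e^{c/\sqrt\epsilon}$, then Lemma 3 applies to $X$ with
parameters $(C\epsilon/n^2,\ s_{\min}/C,\ U_{\max})$.

We merge twice. Divide the $j$'s into $n$ groups of $n$ consecutive values, and
call a group good if at least half of its members are good. By Markov's
inequality a group is bad with probability at most $Ct^{-0.1}$. In a good group
$s_{\max}/s_{\min}\le2^n$ and $n\ll\epsilon_1^{-1/2}$. Merging gives a counter
with $\epsilon_2=C\epsilon_1/n^2$.

By Markov's inequality again, at least half of the groups are good, except with
probability at most $Ct^{-0.1}$. Their counters meet the ordering conditions
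when $n$ is large. Now $s_{\max}/s_{\min}\le2^{n^2}$ and
$n^2\ll\epsilon_2^{-1/2}$. Merging them gives a counter $F'$ with
$\epsilon_3=C\epsilon_1/n^4$, so that
\[
\epsilon_3^{-1/2}\ge cJ^{0.8}t^{0.45}\ge cJt^{1/4}.
\]
The first two bounds in (\ref{out}) give the first two parts of $(P_{r+1})$.
The third gives
\[
|\nabla F'|^2\le t_{r+1}^{-1/3}\big[2^{-t}\exp(-cJt^{1/4})+h\big].
\]
Since $t_{r+2}-t\le3Jt^{1/5}$, this completes $(P_{r+1})$. For $r\ge4$ we have
$J=t$, and (\ref{fast}) follows at step $r+1$. The total failure probability is
at most $C\sum_rt_r^{-0.1}\le Cm^{-0.1}$. $\square$

\smallskip
{\it Proof of Theorem 2.} Now let the amplitudes be random as well. For
arbitrarily large $m$ there is an event of positive probability, involving a
fixed finite number of amplitudes near $x$, that makes $x$ a seed for all large
$L$. If the support is unbounded, take $y_x$ large. Otherwise take a small
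$y>0$ in the support, with $y_x$ close to $y$ and enough neighboring amplitudes
close to $0$. The remaining amplitudes are bounded, so (\ref{iso}) holds.

Fix such an $m$. Choose $t=t_r$ between $(\ln L)^{5/6}$ and $2(\ln L)^{5/6}$.
For large $L$ we have $\exp(-ct^{5/4})\le1/L$. Cut the ring into
$n=L^{1-o(1)}$ cells of length $2\lceil2^t\rceil$, ignoring any remainder. With
probability $1-o(1)$, the first half of a given cell $i$ contains a seed. Let
$x_i$ be the first one.

Call cell $i$ good if $x_i$ and $x_1$ exist, Lemma 4 gives a counter $F_i$ for
$x_i$ at scale $t$, and Lemma 1 with $s=1/L$ gives
\[
\pm(X_{x_i}-X_{x_1}-b_i)\le\tfrac1{40}+Lh/2 .
\]
By (\ref{chi}), the last condition fails with probability at most $C/\ln L$.
So, except with probability at most $Cm^{-0.1}+o(1)$, cell $1$ is good and at
least half of all cells are good.

Let $X$ be the mean of $F_i-b_i$ over the good cells. The $F_i$ depend on
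disjoint sets of sites. By (\ref{P}) and (\ref{fast}),
\[
\pm(X-F_1)\le\tfrac1{20}+\tfrac1{40}+\tfrac1{20}+Lh=\tfrac18+Lh,\qquad
|\nabla X|^2\le\frac2n\Big(\frac1L+h\Big),
\]
and $F_1$ satisfies (\ref{hypF}) with $s=1/L$. Apply Lemma 3 with
$\epsilon=2/n$ and any sufficiently large $U$. Since $h\psi_0=0$, the counter
$F'=\cR(X)$ has
\[
\langle\psi_0,\Gamma(F')\psi_0\rangle\le e^{-c\sqrt n}.
\]
Equation (\ref{leg}) now gives (\ref{main}). As $m$ was arbitrarily large, the
exceptional probability tends to zero. $\square$

\medskip

v), These theorems concern the Hamiltonian (\ref{H}), which treats the fields
as quasistatic and has no quasiparticles. Both are asymptotic. The seeds are
rare and I have not estimated their spacing, so Theorem 2 does not say that a
thick wire of laboratory length is an insulator. A gate cuts off the logarithm
in (\ref{ass}), as ZGVZ stressed \cite{reply}, and nothing here contradicts
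their transition for a gated wire. Theorem 2 leaves out amplitude laws whose
nonzero values are bounded away from both $0$ and $\infty$. I expect the true
decay in (\ref{main}) to be exponential, but have proved only $\kappa<1/2$.

\medskip

The Coulomb logarithm that produces the square root in Eq.~(\ref{duan}) thus
has two exact consequences. By (\ref{slow}), the barrier $S(\Delta)$ grows at
most as $\sqrt{\ln(1/y)}$, the square root of the core action. By (\ref{chi}),
the charging energy of a long segment eventually exceeds its inductive energy
by any factor. {\it The EM field makes each phase slip rare, but in an
unscreened disordered wire it cannot preserve superconductivity.}

\end{document}
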